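\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title[Twisted forms of $M_{1,10}$]{Unirationality of the twisted
  moduli spaces of genus one curves with ten marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We construct an explicit family of genus one curves with ten marked
  points, parametrized by a ten-dimensional torus, which is symmetric
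  in the ten points and dominates the moduli space $M_{1,10}$. It
  follows that the twist of $M_{1,10}$ by an arbitrary \'etale algebra
  of degree $10$ is unirational, over any field. This completes the
  answer to the unirationality problem for twisted forms in genus one:
  in characteristic zero, and for $n \geq 3$, a form of $\Mbar_{1,n}$
  is unirational if and only if $n \leq 10$. As an application, the
  genus one curves over an infinite field carrying a point with a
  prescribed separable residue field of degree $10$ are Zariski dense
  in $M_{1,10}$.
\end{abstract}

\maketitle

\section{Introduction}

A classical problem in the theory of algebraic curves is to write down
the general curve of genus $g$ with $n$ marked points in terms of free
parameters, or in other words to show that the moduli space $M_{g,n}$
is unirational. Over a field $K$ which is not algebraically closed
there is a finer version of the problem. We fix a separable extension
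$L/K$ of degree $n$, or more generally an \'etale algebra, and require
the $n$ points to be the conjugates of a single point with residue
field $L$. Such curves are classified by a twisted form ${}^L M_{g,n}$
of the moduli space. A parametrization of $M_{g,n}$ says nothing about
its twists unless it treats the $n$ points symmetrically, and even the
density of rational points on ${}^L M_{g,n}$ is then in doubt.

The first case is $\Mbar_{0,5}$, whose forms are the quintic del Pezzo
surfaces. Duncan and Reichstein \cite{DR} proved that all forms of
$\Mbar_{0,n}$, $n \geq 5$, are unirational, and Florence and Reichstein
\cite{FR1} studied their rationality. In \cite{FR2} the same authors
turned to positive genus, and proved stable rationality of all forms
for a range of pairs $(g,n)$ with $g \leq 5$.

In genus one, the untwisted problem is solved in characteristic
zero. Belorousski \cite{Be} showed that $M_{1,n}$ is rational for $n
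\leq 10$, whereas its Kodaira dimension is nonnegative for $n \geq 11$
\cite{BF}. For $n \leq 9$ the twists are unirational as well, because
nine points of the plane lie on a cubic. We recall this well-known
argument in Section \ref{nine}, and explain why it cannot be pushed
further. This leaves the value $n = 10$, which as far as we know has
remained open. The main result of this paper (Theorem \ref{main}) is
that every twist of $M_{1,10}$ is unirational, over every field.

The closest earlier construction is the method of approximate square
roots, due to Mestre \cite{Me} and developed further by Shioda
\cite{Sh}. A monic polynomial $P$ of degree $10$ can be written, in
characteristic other than $2$, as $h^2 - f$ with $\deg f \leq 4$, and
the roots of $P$ then lift to the curve $y^2 = f(x)$. This is symmetric
in the roots, but it reaches only a subvariety of codimension at least
two in $M_{1,10}$. We recover the two missing dimensions by
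approximating $\sqrt{P}$ at the three points $0, 1, \infty$, instead of
at $\infty$ alone. The price is that $P(0)$ and $P(1)$ must be
squares. These two conditions can be imposed on each root separately,
where they define a conic, and this leads to a family parametrized by a
torus.

The problem is also of interest in number theory. Rohrlich \cite{R}
asked which Galois representations occur in Mordell-Weil groups of
elliptic curves, and realized those coming from extensions of degree at
most $9$. Liu and Lorenzini \cite{LL} constructed infinitely many
elliptic curves with a point generating a given extension of degree at
most $10$; see also \cite{Su} for the resulting Galois modules. Our
theorem shows that in degree $10$ such configurations need not satisfy
any algebraic relation: they are Zariski dense in the moduli space (see
Section \ref{MW}). We obtain nothing about the existence of such curves
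in degree $11$ or more.

\section{Twisted forms and unirationality}

Let $K$ be a field, with separable closure $K^s$. A variety over $K$ is
{\em unirational} if it is the target of a dominant rational map,
defined over $K$, from an affine space. For $n \geq 1$, we denote by
$M_{1,n}$ the coarse moduli space of smooth projective curves of genus
one with $n$ distinct ordered points, and by $\Mbar_{1,n}$ its
compactification by stable curves. The variety $M_{1,n}$ is
quasi-projective and geometrically irreducible, of dimension $n$, and
the symmetric group $S_n$ acts on it by relabeling the points.

An \'etale $K$-algebra $L$ of degree $n$ has $n$ homomorphisms to
$K^s$. Numbering them gives a continuous homomorphism
$$
\rho_L : \Gal(K^s/K) \rightarrow S_n,
$$
and every continuous homomorphism arises in this way.

\begin{definition}
  Let $X$ be a quasi-projective $K$-variety with an action of
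  $S_n$. The {\em twist} ${}^L X$ is the $K$-variety obtained from
  $X_{K^s}$ by descent, with $\sigma \in \Gal(K^s/K)$ acting as
  $\rho_L(\sigma) \circ \sigma$.
\end{definition}

For example, if $S_n$ acts on $\G_m^n$ by permuting the coordinates,
then the twist is the Weil restriction $\Res_{L/K} \G_m$. This is an
open subset of the $n$-dimensional affine space underlying $L$, and its
set of $K$-points is $L^*$. A smooth genus one curve $C$ over $K$,
together with a closed immersion $\Spec L \rightarrow C$, gives a
$K$-point of ${}^L M_{1,n}$.

We shall use the following standard principle (compare \cite{DR}).

\begin{lemma} \label{twist}
  Let $U \subset \G_m^n$ be a nonempty $S_n$-stable open subset, and
  let $\mu: U \rightarrow X$ be a dominant $S_n$-equivariant morphism
  over $K$. Then ${}^L X$ is unirational for every \'etale $K$-algebra
  $L$ of degree $n$.
\end{lemma}
\begin{proof}
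  The morphism $\mu$ commutes with the twisted Galois actions, so it
  descends to a morphism ${}^L U \rightarrow {}^L X$. This is dominant,
  since it becomes $\mu$ over $K^s$. Its source is a nonempty open
  subset of $\Res_{L/K} \G_m$, and therefore of an affine space.
\end{proof}

We also need to know that general marked points are independent.

\begin{lemma} \label{relation}
  Let $m_1, \dots, m_n$ be integers with sum $0$, not all zero. The
  pointed curves $(C, p_1, \dots, p_n)$ with $\sum m_i p_i \sim 0$ form
  a proper closed subset of $M_{1,n}$.
\end{lemma}
\begin{proof}
  In any family, the condition says that a section of the relative
  Jacobian meets the zero section, so it is closed. Suppose that $m_1
  \neq 0$. Multiplication by $m_1$ on $\Pic^0(C)$ has finite
  fibers. Hence, once $C$ and $p_2, \dots, p_n$ are fixed, only
  finitely many points $p_1$ satisfy the condition.
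\end{proof}

\section{The case $n \leq 9$} \label{nine}

Nine general points of $\Proj^2$ lie on a unique cubic, which is
smooth. This defines an $S_9$-equivariant rational map
$$
(\Proj^2)^9 \dashrightarrow M_{1,9}.
$$
It is dominant. Indeed, given $(C, p_1, \dots, p_9)$ over an
algebraically closed field, we may embed $C$ in the plane by a divisor
$H$ of degree $3$ with $3H \not\sim \sum p_i$, and then $C$ is the only
cubic through the nine points. After twisting, the source becomes the
rational variety $\Res_{L/K} \Proj^2$, so ${}^L M_{1,9}$ is
unirational. Smaller values of $n$ follow by forgetting points.

The same figure also parametrizes $M_{1,10}$. Namely, the class $H$
determines a tenth point $p_{10} \sim H - p_1 - p_2$, and can be
recovered from it. However, the tenth point now plays a different role
from the others, and the parametrization cannot be twisted by a field
extension of degree $10$.

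One might try to restore the symmetry by using the hypersurface in
$(\Proj^2)^{10}$ consisting of ten points which lie on a cubic. But
then $H$ determines an eleventh point in the same way, so this
hypersurface dominates $M_{1,11}$. In characteristic zero it is
therefore not unirational, even over an algebraically closed field. The
same difficulty arises whenever the class of the auxiliary divisor is
allowed to vary freely. In the next section we use a divisor $H$ of
degree $2$ which is tied to the marked points by the symmetric relation
$$
5H \sim p_1 + \dots + p_{10}.
$$

\section{The case $n = 10$} \label{ten}

\subsection{Results}

Our curves will be given by equations of the form
\begin{equation} \label{curve}
y^2 + A(x)\, y = B(x), \qquad \deg A \leq 2, \quad \deg B \leq 4.
\end{equation}
We always mean the projective curve in the weighted plane
$\Proj(1,1,2)$ obtained by regarding $A$ and $B$ as binary forms of
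degrees $2$ and $4$. When this curve is smooth, it has genus one. For
polynomials $h$ and $w$ in $x$, the norm of $h + wy$ to the $x$-line is
$h^2 - Ahw - Bw^2$. The following lemma expresses a given polynomial as
such a norm.

\begin{lemma} \label{interp}
  Let $R$ be a commutative ring, and let $P \in R[x]$ be monic of
  degree $10$. Suppose that $P(0) = \beta^2$ and $P(1) = \gamma^2$,
  where $\beta$ and $\gamma$ are units of $R$. Put
  \begin{equation} \label{hw}
  w = x^2 - x, \qquad h = x^5 + (\gamma - \beta - 1)\, x + \beta.
  \end{equation}
  Then there are unique polynomials $A, B \in R[x]$, with $\deg A \leq
  2$ and $\deg B \leq 4$, such that
  \begin{equation} \label{norm}
  P = h^2 - Ahw - Bw^2.
  \end{equation}
\end{lemma}
\begin{proof}
  We have $h(0) = \beta$ and $h(1) = \gamma$. So $h^2 - P$, which has
  degree at most $9$, vanishes at $0$ and $1$, and we may write $h^2 -
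  P = wG$ with $\deg G \leq 7$. Since $w$ is monic, equation
  \eqref{norm} is equivalent to
  $$
  G = Ah + Bw.
  $$
  Let $g$ be the coefficient of $x^7$ in $G$. Comparing the
  coefficients of $x^7$, and the values at $0$ and $1$, we find that
  the only possibility for $A$ is
  $$
  A = g\, w + \frac{G(0)}{\beta}\, (1 - x) + \frac{G(1)}{\gamma}\, x.
  $$
  With this choice, $G - Ah$ has degree at most $6$ and vanishes at $0$
  and $1$. It is therefore equal to $Bw$ for a unique $B$, of degree at
  most $4$.
\end{proof}

Next, we parametrize polynomials to which the lemma applies. Define
functions $b$ and $c$ on $\G_m$ by
\begin{align*}
b(v) &= (v + v^{-1})/2, & c(v) &= (v - v^{-1})/2 &
  &\textrm{if } \mathrm{char}\, K \neq 2, \\
b(v) &= v, & c(v) &= v + 1 &
  &\textrm{if } \mathrm{char}\, K = 2.
\end{align*}
In both cases $b^2 - c^2 = 1$. For $v = (v_1, \dots, v_{10}) \in
\G_m^{10}$, set $a_i = b(v_i)^2$ and
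$$
P = \prod_{i=1}^{10} (x - a_i), \qquad
\beta = \prod_{i=1}^{10} b(v_i), \qquad
\gamma = \prod_{i=1}^{10} c(v_i).
$$
Since $a_i - 1 = c(v_i)^2$ and the number of factors is even, we have
$P(0) = \beta^2$ and $P(1) = \gamma^2$. On the open set where $\beta
\gamma \neq 0$, Lemma \ref{interp} provides polynomials $A$ and $B$,
and hence a curve $C_v$ with equation \eqref{curve}. On this open set
$w(a_i) \neq 0$, and evaluating \eqref{norm} at $a_i$ shows that $C_v$
contains the ten points
$$
p_i(v) = \left( a_i, \; -\frac{h(a_i)}{w(a_i)} \right).
$$

Let $U \subset \G_m^{10}$ be the open subset on which $\beta\gamma \neq
0$, the $a_i$ are distinct, and $C_v$ is smooth. Over $U$ we have a
family of smooth genus one curves with ten disjoint sections, and so a
morphism
$$
\mu: U \rightarrow M_{1,10}, \qquad
v \mapsto \big(C_v, p_1(v), \dots, p_{10}(v)\big).
$$

\begin{theorem} \label{dominant}
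  Over any field $K$, the following statements hold.
  \begin{enumerate}
  \item The open set $U$ is stable under $S_{10}$, and $\mu$ is
    $S_{10}$-equivariant.
  \item The open set $U$ is nonempty, and $\mu$ is dominant.
  \end{enumerate}
\end{theorem}

\begin{theorem} \label{main}
  Let $K$ be any field, and let $L$ be an \'etale $K$-algebra of degree
  $n$, with $1 \leq n \leq 10$. Then ${}^L M_{1,n}$ is unirational over
  $K$. In particular, if $K$ is infinite, its $K$-points are Zariski
  dense.
\end{theorem}

Recall that a {\em form} of a $K$-variety is a $K$-variety which becomes
isomorphic to it over $K^s$.

\begin{corollary} \label{forms}
  Let $K$ be a field of characteristic zero, let $n \geq 3$, and let
  $X$ be a form of $\Mbar_{1,n}$ over $K$. Then $X$ is unirational over
  $K$ if and only if $n \leq 10$.
\end{corollary}

\begin{remark} \label{explicit}
  The twisted parametrization is as explicit as the untwisted one. Let
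  $L$ have degree $10$. For $v \in L^*$, put $a = b(v)^2 \in L$ and
  $$
  P = N_{L/K}(x - a), \qquad \beta = N_{L/K}\big(b(v)\big), \qquad
  \gamma = N_{L/K}\big(c(v)\big).
  $$
  If $v$ lies in ${}^L U$, then Lemma \ref{interp} gives a smooth curve
  $C_v$ over $K$, and the point $(a, -h(a)/w(a)) \in C_v(L)$ defines a
  closed immersion of $\Spec L$ into it.
\end{remark}

\begin{example}
  We illustrate Lemma \ref{interp} with the polynomial $P = x^{10} - x
  + 1$ over $\Q$, for which we may take $\beta = \gamma = 1$. Then $h =
  x^5 - x + 1$ and $G = 1 - 2x^4$, and the curve is
  $$
  y^2 + (1 - 2x)\, y = 2x^4 + x^3 - x^2 - x - 3.
  $$
  Completing the square gives the quartic $8x^4 + 4x^3 - 8x - 11$,
  which has distinct roots, so the curve is smooth. For each root $a$
  of $P$, it contains the point with $x = a$ and $y = (a^5 - a + 1)/(a
  - a^2)$.
\end{example}

\begin{remark}
  One should think of $w$ as a binary cubic form, with roots $0, 1,
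  \infty$. Mestre's identity $P = h^2 - f$ is the case of \eqref{norm}
  in which $w$ is replaced by the constant $1$, that is, by a cubic
  form with a triple root at $\infty$. His construction commutes with
  the two-dimensional group of affine transformations of $x$, so its
  ten parameters account for at most eight moduli. Separating the three
  roots of $w$ removes this redundancy.
\end{remark}

\subsection{Proofs}

We begin with Theorem \ref{dominant}. The quantities $P$, $\beta$ and
$\gamma$ are symmetric in $v_1, \dots, v_{10}$. Hence so is $h$, and by
the uniqueness in Lemma \ref{interp}, so are $A$ and $B$. A permutation
of the $v_i$ therefore leaves the curve $C_v$ unchanged, and permutes
the points $p_i(v)$ in the same way. This proves part (1).

For part (2), we may assume that $K$ is algebraically closed. We shall
describe a general pointed curve by a quadruple of binary forms, and
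then bring the quadruple into the normal form \eqref{hw}.

Let $V$ be the affine space of quadruples $(A, B, h, w)$ of binary
forms in $X, Z$, of degrees $2, 4, 5, 3$ respectively. To such a
quadruple we attach the curve $C : y^2 + Ay = B$ in $\Proj(1,1,2)$, its
projection $x = X/Z$ to $\Proj^1$, and the forms
$$
\phi = h + wy, \qquad N = h^2 - Ahw - Bw^2,
$$
of degrees $5$ and $10$. Let $V_1 \subset V$ be the open subset on which
$C$ is smooth and $N$ has ten distinct roots in $\Proj^1$. As $N$ is
the norm of $\phi$, the divisor of $N$ is the direct image under $x$ of
the divisor of $\phi$. So on $V_1$ the form $\phi$ has ten simple zeros
on $C$, one above each root of $N$. Marking these zeros, without
ordering them, we obtain a morphism
$$
\nu: V_1 \rightarrow M_{1,10}/S_{10}.
$$

\medskip

{\em Step 1: the set $V_1$ is nonempty, and $\nu$ is dominant.} By Lemma
\ref{relation}, the pointed curves $(C, p_1, \dots, p_{10})$ satisfying
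\begin{equation} \label{general}
5(p_i + p_j) \not\sim p_1 + \dots + p_{10} \qquad
\textrm{for all } i < j
\end{equation}
form a dense open subset of $M_{1,10}$. Take such a curve. Since the
group $\Pic^0(C)$ is divisible, there is a divisor $H$ of degree $2$
with $5H \sim \sum p_i$. By the Riemann-Roch theorem,
$$
\bigoplus_{m \geq 0} H^0(C, mH) \cong K[X, Z, y]/(y^2 + Ay - B)
$$
for some binary forms $A$ and $B$ of degrees $2$ and $4$, where $X, Z,
y$ have degrees $1, 1, 2$. This identifies $C$ with the corresponding
curve in $\Proj(1,1,2)$. The section of $5H$ with divisor $\sum p_i$ is
an element of degree $5$ of this ring, so it has the form $\phi = h +
wy$, with $h$ and $w$ of degrees $5$ and $3$. If $x(p_i) = x(p_j)$ for
some $i \neq j$, then $p_i + p_j \sim H$, contrary to
\eqref{general}. Hence $N$ has ten distinct roots. Thus $(A,B,h,w)$
lies in $V_1$, and its image under $\nu$ is the class of the given
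pointed curve.

\medskip

{\em Step 2: normal form.} Let $V_2 \subset V_1$ be the subset on which
$w$ has three distinct roots in $\Proj^1$, none of them a root of
$h$. These conditions define a nonempty open subset of $V$. Since $V$
is irreducible, $V_2$ is dense in $V_1$, and so $\nu(V_2)$ is dense in
$M_{1,10}/S_{10}$.

Take a quadruple in $V_2$. We modify it by operations which do not
change the isomorphism class of the curve with its ten points. First, a
linear substitution in $X$ and $Z$ moves the roots of $w$ to $0, 1,
\infty$. Setting $Z = 1$ from now on, we have $w = \kappa (x^2 - x)$
with $\kappa \neq 0$. The polynomial $h$ has degree exactly $5$,
because the form $h$ does not vanish at $\infty$. Multiplying $\phi$ by
a constant, we make $h$ monic. Rescaling $y$, and $A$ and $B$
accordingly, we then make $\kappa = 1$.

Finally, let $q$ be the quotient on dividing $h - x^5$ by $w$, so that
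$\deg q \leq 2$. In terms of the new coordinate $y' = y + q$, we have
$$
y'^2 + (A - 2q)\, y' = B + Aq - q^2, \qquad \phi = (h - qw) + wy'.
$$
The equation still has the shape \eqref{curve}, and $h - qw$ is the sum
of $x^5$ and a polynomial of degree at most one. We may therefore
assume that $h$ and $w$ are given by \eqref{hw}, with $\beta = h(0)$
and $\gamma = h(1)$. These two values are nonzero, as $h$ and $w$ have
no common root.

\medskip

{\em Step 3: lifting to the torus.} For a quadruple in this normal form,
put
$$
P = h^2 - Ahw - Bw^2.
$$
The last two terms have degrees at most $9$ and $8$, so $P$ is monic of
degree $10$. Moreover $P(0) = \beta^2$ and $P(1) = \gamma^2$. Hence the
ten distinct roots $a_1, \dots, a_{10}$ of $P$ are different from $0$
and $1$. Choose $b_i, c_i \in K$ with $b_i^2 = a_i$ and $c_i^2 = a_i -
1$. Then
$$
\Big(\prod b_i\Big)^2 = P(0) = \beta^2, \qquad
\Big(\prod c_i\Big)^2 = P(1) = \gamma^2.
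$$
After changing the sign of $b_1$, or of $c_1$, or of both, we may assume
that $\prod b_i = \beta$ and $\prod c_i = \gamma$.

There are now elements $v_i \in K^*$ with $b(v_i) = b_i$ and $c(v_i) =
c_i$. If the characteristic is not $2$, we take $v_i = b_i + c_i$,
whose inverse is $b_i - c_i$. In characteristic $2$, the relation
$b_i^2 - c_i^2 = 1$ forces $c_i = b_i + 1$, and we take $v_i = b_i$.

The point $v = (v_1, \dots, v_{10})$ gives back our $P$, $\beta$ and
$\gamma$, and hence our $h$. By the uniqueness in Lemma \ref{interp},
it also gives back our $A$ and $B$. So $C_v = C$, the point $v$ lies in
$U$, and the $p_i(v)$ are the zeros of $\phi$.

\medskip

We have shown that $U$ is nonempty, and that the image of $\mu(U)$ in
$M_{1,10}/S_{10}$ contains the dense set $\nu(V_2)$. Therefore the
closure of $\mu(U)$ has dimension $10$. Since $M_{1,10}$ is irreducible
of dimension $10$, the morphism $\mu$ is dominant. This completes the
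proof of Theorem \ref{dominant}.

Theorem \ref{main} for $n = 10$ follows from Theorem \ref{dominant} and
Lemma \ref{twist}. If $L$ has degree $n < 10$, put $L' = L \times
K^{10-n}$. The homomorphism $\rho_{L'}$ takes values in the subgroup
$S_n$ of $S_{10}$. Forgetting the last $10 - n$ points is dominant and
$S_n$-equivariant, so it descends to a dominant morphism ${}^{L'}
M_{1,10} \rightarrow {}^L M_{1,n}$. Hence ${}^L M_{1,n}$ is unirational
too.

For Corollary \ref{forms}, we use two known results in characteristic
zero. The first is Massarenti's theorem \cite{Ma} that for $n \geq 3$
the automorphism group of $\Mbar_{1,n}$, over an algebraically closed
field, is $S_n$. All these automorphisms are defined over $K$, so by
Galois descent every form of $\Mbar_{1,n}$ is isomorphic to ${}^L
\Mbar_{1,n}$ for some \'etale algebra $L$ of degree $n$. This contains
${}^L M_{1,n}$ as a dense open subset, and so it is unirational if $n
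\leq 10$. The second result is that $\Mbar_{1,n}$ has Kodaira dimension
$0$ for $n = 11$ and $1$ for $n \geq 12$ \cite{BF}. For these $n$, no
form is unirational, even over the algebraic closure.

\section{Mordell-Weil groups} \label{MW}

\subsection{Results}

Let $K$ be an infinite field and $L/K$ a separable field extension of
degree $10$, with Galois closure $F$. For $v \in {}^L U(K) \subset L^*$,
let $C_v$ be the curve of Remark \ref{explicit}, and let $p_1, \dots,
p_{10} \in C_v(F)$ be the conjugates of its $L$-point $p_1$. Let $E_v =
\Pic^0(C_v)$, which is an elliptic curve over $K$. Writing $H$ for the
class of a fiber of $x$, we obtain points
$$
Q_i = [2p_i] - H \in E_v(F),
$$
which the Galois group permutes through $\rho_L$. Their sum is zero,
because $\sum p_i \sim 5H$. Let $W_L$ be the $9$-dimensional
representation of $\Gal(F/K)$ on the vectors of $\Q^{10}$ with
coordinate sum zero.

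\begin{theorem} \label{dense}
  With this notation, the following statements hold.
  \begin{enumerate}
  \item The pointed curves $(C_v, p_1, \dots, p_{10})$ for which
    $K(Q_1) = L$ are Zariski dense in $M_{1,10}$.
  \item If $K$ is a number field, they remain Zariski dense when we
    also require the $Q_i$ to span a copy of $W_L$ in $E_v(F) \otimes
    \Q$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  As mentioned in the introduction, the existence of elliptic curves
  with such points is known \cite{LL, Su}. The new assertion is the
  density in $M_{1,10}$.
\end{remark}

\subsection{Proofs}

By Lemma \ref{relation} and Theorem \ref{dominant}, the conditions $2p_i
\not\sim 2p_j$, for all $i \neq j$, define a nonempty $S_{10}$-stable
open subset $U'$ of $U$. For $v \in {}^L U'(K)$, the points $Q_i$ are
distinct. The stabilizer of $Q_1$ in $\Gal(F/K)$ is then equal to that
of $p_1$, so $K(Q_1) = L$. The $K$-points of ${}^L U'$ are Zariski
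dense, since ${}^L U'$ is open in an affine space and $K$ is
infinite. Their images under the dominant map $\mu$ are dense as
well. This proves (1).

For (2), choose a basis of $L$ over $K$, and let $t = (t_1, \dots,
t_{10})$ be the coordinates of a generic element $v$. We obtain an
elliptic curve $E_t$ over $K(t)$, with points $Q_i \in E_t(F(t))$. By
Theorem \ref{dominant}, the corresponding pointed curve lies over the
generic point of $M_{1,10}$. Lemma \ref{relation} therefore shows that
the nine points
$$
Q_i - Q_{10} = [2p_i - 2p_{10}], \qquad 1 \leq i \leq 9,
$$
are linearly independent.

By N\'eron's specialization theorem \cite[Section 11.1]{Se}, the
specialization homomorphism from $E_t(F(t))$ is injective at all points
of $F^{10}$ outside a thin set. The intersection of a thin subset of
$F^{10}$ with $K^{10}$ is thin over $K$, and by Hilbert's
irreducibility theorem the complement of a thin subset of $K^{10}$ is
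Zariski dense \cite[Chapter 9]{Se}. So for a Zariski dense set of $v
\in {}^L U'(K)$, the Galois equivariant map
$$
W_L \rightarrow E_v(F) \otimes \Q, \qquad
(m_1, \dots, m_{10}) \mapsto \sum m_i Q_i
$$
is injective. Its image is the span of the $Q_i$, since their sum is
zero. Applying $\mu$ to this dense set proves (2).

\end{document}
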